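\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[text={6in,9in},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\hn}{\mathbb{H}^{N}}
\newcommand{\dv}{\,{\rm d}v}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of an optimal Hardy inequality]{An elementary proof of the optimal improved \\ Hardy inequality on the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berchio, Ganguly, Grillo and Pinchover found, for every $N\ge2$ and every $\lambda\le (N-1)^2/4$, an explicit Hardy weight for $-\Delta_{\hn}-\lambda$ which is \emph{critical}, that is, which cannot be enlarged. We give a short proof of their theorem that uses no criticality theory. One integration by parts turns the deficit in the inequality into the integral of a square, and this integral tends to zero along one explicit sequence of test functions. All values of $N$ and $\lambda$ are treated at once. The same argument gives the version of the theorem on Cartan-Hadamard manifolds.
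\end{abstract}

\maketitle

\section{Introduction}

Let $\hn$ be the hyperbolic space of dimension $N\geq 2$, and let $r$ be the distance from a pole $x_0\in\hn$. By the work of Carron \cite{Carron}, the Euclidean Hardy inequality with weight $\frac{(N-2)^2}{4r^2}$ remains true on $\hn$. Negative curvature leaves room for more, since $-\Delta_{\hn}$ also has a spectral gap, of size $\lambda_1(\hn)=\left(\frac{N-1}{2}\right)^2$. The main theorem of Berchio, Ganguly, Grillo and Pinchover \cite[Theorem~2.1]{BGGP} combines the two effects. For each $\lambda\le\lambda_1(\hn)$ it provides an explicit weight $V_\lambda>0$ such that
\begin{equation}\label{form}
Q_\lambda(u):=\int_{\hn}\left(|\nabla u|^2-\lambda u^2-V_\lambda u^2\right)\dv\ \geq 0\qquad\forall\, u\in C_c^\infty(\hn\setminus\{x_0\}),
\end{equation}
and it asserts that $-\Delta_{\hn}-\lambda-V_\lambda$ is \emph{critical}: no larger weight can take the place of $V_\lambda$. At the endpoint $\lambda=\lambda_1(\hn)$, with $N\ge3$, the inequality goes back to \cite{AK} and its criticality to \cite{BGG}. The purpose of this note is to prove the whole theorem by calculus.

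\medskip

\noindent $\bullet$ \textbf{Earlier proofs.} Inequality \eqref{form} is the easier half. In \cite{BGGP} it is deduced from an explicit positive solution $\Psi$ and the Allegretto-Piepenbrink theorem. Bessel pairs later turned it into an identity, see \cite[Theorem~1.4]{FLLM} for the endpoint and \cite[Appendix]{BGR} for the family. For an approach by Riccati pairs, see \cite[Section~4.4]{KKPZ}.

Criticality is obtained in \cite{BGGP} in two stages. The endpoint comes first. It is quoted from \cite{BGG} when $N\geq 3$, while for $N=2$ a second solution is constructed and the Khas'minski\u{\i}-type criterion \cite[Proposition~6.1]{DFP} shows that $\Psi$ has minimal growth. One then needs the general fact that a global positive solution of minimal growth forces criticality. In the second stage, the remaining values of $\lambda$ are reached through the Liouville comparison theorem \cite[Theorem~1.7]{P}. The extension to harmonic manifolds by Fischer and Peyerimhoff \cite{FP} also starts from the endpoint, and a streamlined account of the endpoint case is given by Fischer and Rose \cite{FR}. Both papers rely on a second solution, on the Khas'minski\u{\i}-type criterion and on the theory of minimal growth.

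\medskip

\noindent $\bullet$ \textbf{A direct proof of criticality.} We replace both stages by the observation that
\begin{equation}\label{idea}
\Psi^2(r)\,\sinh^{N-1}r\ \le\ r ,
\end{equation}
which follows at once from $r\le \sinh r$. In words, the radial density of the measure $\Psi^2\dv$ is at most that of the Euclidean \emph{plane}, whatever $N$ and $\lambda$ are. Multiplying $\Psi$ by the usual planar cutoffs therefore gives functions $u_k\to\Psi$ with $Q_\lambda(u_k)=O(1/k)$, and these violate every proposed improvement of \eqref{form}. There is no distinction of cases, and no second solution, maximum principle or Liouville theorem is needed.

The tools themselves are classical. Step~1 of our proof is the ground state representation, written with the logarithmic derivative of $\Psi$ as in the Riccati method of \cite{KKPZ}; the resulting identity is equivalent to the one in \cite{BGR}. The functions $u_k$ form, up to normalization, a null sequence in the sense of Pinchover and Tintarev \cite{PT}, and such sequences also underlie the Liouville theorem of \cite{P}. Logarithmic null sequences have been used for other Hardy weights, see e.g.\ \cite{DP,JST}, and the conclusion by Fatou's lemma appears for instance in \cite[Lemma~2.7]{JST}. The role of the density in \eqref{idea} is familiar from the integral tests for criticality of one-dimensional and radial operators, see \cite{Murata}. Our contribution is to show that, once \eqref{idea} is noticed, these elementary devices are all that the theorem requires.

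\medskip

\noindent $\bullet$ \textbf{Plan of the paper.} Section~\ref{main} contains the statement on $\hn$, and Section~\ref{manifolds} its extension to Cartan-Hadamard manifolds. The proofs are in Sections~\ref{proof} and~\ref{proof-manifolds}, respectively.

\section{Main result}\label{main}

Test functions are real valued, and $\nabla$, $\Delta$ and ${\rm d}v$ refer to the Riemannian metric. For measurable functions, $V\gneqq W$ means that $V\ge W$ almost everywhere, with strict inequality on a set of positive measure.

\begin{thm}[{\cite[Theorem 2.1]{BGGP}}]\label{thm-main}
Let $N\ge2$ and $\lambda\le\left(\frac{N-1}{2}\right)^2$. Put $\gamma:=\sqrt{(N-1)^2-4\lambda}$, $g(r):=\frac{r\coth r-1}{r^2}$ and
\begin{equation}\label{potential}
V_\lambda(r):=\frac{(\gamma+1)^2}{4r^2}+\frac{\gamma(\gamma+1)}{2}\,g(r)+\frac{(N-1+\gamma)(N-3-\gamma)}{4\sinh^2r}\,.
\end{equation}
\begin{itemize}
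\item[$(i)$] Every $u\in C_c^\infty(\hn\setminus\{x_0\})$ satisfies
\[
\int_{\hn}|\nabla u|^2\dv-\lambda\int_{\hn}u^2\dv\ \ge\ \int_{\hn}V_\lambda\, u^2\dv .
\]
\item[$(ii)$] The operator $-\Delta_{\hn}-\lambda-V_\lambda$ is critical in $\hn\setminus\{x_0\}$: if $V\gneqq V_\lambda$, then some $u\in C_c^\infty(\hn\setminus\{x_0\})$ satisfies
\begin{equation}\label{fails}
\int_{\hn}|\nabla u|^2\dv-\lambda\int_{\hn}u^2\dv\ <\ \int_{\hn}V u^2\dv .
\end{equation}
\item[$(iii)$] Both $g$ and $V_\lambda$ are positive. Moreover, $g$ is strictly decreasing, $g(r)\to\frac13$ as $r\to0^+$, and $r\,g(r)\to1$ as $r\to+\infty$.
\end{itemize}
\end{thm}

\begin{rem}
No local integrability of $V$ is assumed in $(ii)$. The proof exhibits a sequence $u_k$ of radial functions, independent of $V$, such that \eqref{fails} holds with $u=u_k$ for all large $k$.
\end{rem}

\section{The inequality on general Cartan-Hadamard manifolds}\label{manifolds}

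Let $M$ be a Cartan-Hadamard manifold of dimension $N\ge2$, and let $r$ be the distance from $x_0\in M$. Suppose that the sectional curvatures of the planes containing the radial direction satisfy
\begin{equation}\label{curv}
K_R\le-G(r)\le0,
\end{equation}
with $G$ continuous on $[0,+\infty)$. Let $\psi$ solve $\psi''=G\psi$, $\psi(0)=0$, $\psi'(0)=1$, and let $M_\psi$ denote the model manifold with metric ${\rm d}r^2+\psi^2(r)\,{\rm d}\omega^2$, where ${\rm d}\omega^2$ is the round metric of $\mathbb S^{N-1}$.

\begin{thm}[{\cite[Theorem 4.1]{BGGP}}]\label{thm-manifold}
Assume \eqref{curv}, take $\lambda$ and $\gamma$ as in Theorem~\ref{thm-main}, and put
\begin{align*}
W(r):={}&\frac{(\gamma+1)^2}{4r^2}+\frac{N-1+\gamma}{2}\,\frac{\psi''}{\psi}+\frac{\gamma(\gamma+1)}{2r^2}\left(\frac{r\psi'}{\psi}-1\right)\\
&+\frac{(N-1+\gamma)(N-3-\gamma)}{4}\left(\frac{\psi'}{\psi}\right)^2 .
\end{align*}
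Then
\[
\int_M|\nabla u|^2\dv\ \ge\ \int_M Wu^2\dv\qquad\forall\,u\in C_c^\infty(M\setminus\{x_0\}).
\]
If $M=M_\psi$, the operator $-\Delta_M-W$ is critical in $M\setminus\{x_0\}$.
\end{thm}

\section{Proof of Theorem \ref{thm-main}}\label{proof}

On $\hn\setminus\{x_0\}$ we have $|\nabla r|=1$, $\Delta r=(N-1)\coth r$ and ${\rm d}v=\sinh^{N-1}r\,{\rm d}r\,{\rm d}\sigma$, where ${\rm d}\sigma$ is the surface measure of $\mathbb S^{N-1}$. Set
\[
a:=\frac{1+\gamma}{2}\,,\qquad b:=\frac{N-1+\gamma}{2}\,.
\]
Then $N-1-b=b-\gamma$ and $b(b-\gamma)=\lambda$. Hence $\lambda-b=b(b-2a)$, and \eqref{potential} becomes
\[
V_\lambda=\frac{a^2}{r^2}+a\gamma\,g(r)+\frac{b(b-2a)}{\sinh^2r}\,.
\]

\medskip

\noindent{\bf Step 1: the inequality.} Let $h=h(r)$ be smooth for $r>0$ and let $u\in C_c^\infty(\hn\setminus\{x_0\})$. Expanding the square and integrating the cross term $\langle\nabla(u^2),h\nabla r\rangle$ by parts, we get
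\begin{equation}\label{square}
\int|\nabla u+uh\nabla r|^2\dv=\int|\nabla u|^2\dv-\int\big(h'+h(\Delta r-h)\big)u^2\dv .
\end{equation}
Choose $h:=b\coth r-\frac ar$. Then
\begin{align*}
h'+h(\Delta r-h)&=\frac{a}{r^2}-\frac{b}{\sinh^2r}+\Big(b\coth r-\frac ar\Big)\Big((b-\gamma)\coth r+\frac ar\Big)\\
&=\frac{a-a^2}{r^2}+a\gamma\,\frac{\coth r}{r}+\lambda\coth^2r-\frac{b}{\sinh^2r}\ =\ \lambda+V_\lambda ,
\end{align*}
because $\frac{\coth r}{r}=g(r)+\frac1{r^2}$, $\coth^2r=1+\frac{1}{\sinh^{2}r}$ and $1+\gamma-a=a$. So the form defined in \eqref{form} satisfies
\begin{equation}\label{identity}
Q_\lambda(u)=\int_{\hn}|\nabla u+uh\nabla r|^2\dv\ \ge0 ,
\end{equation}
which is $(i)$.

\medskip

\noindent{\bf Step 2: criticality.} The positive function $\Psi(r):=r^a(\sinh r)^{-b}$ satisfies $\Psi'+h\Psi=0$ and, since $\gamma\ge0$,
\begin{equation}\label{planar}
\Psi^2\sinh^{N-1}r=r\left(\frac{r}{\sinh r}\right)^{\gamma}\le r .
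\end{equation}
Fix $\eta\in C_c^\infty(\mathbb R)$ with $\eta(0)=1$, and for $k\geq1$ let
\[
u_k:=\Psi(r)\,\eta\Big(\frac{\log r}{k}\Big)\in C_c^\infty(\hn\setminus\{x_0\}).
\]
Then $u_k\to\Psi$ pointwise, and $\nabla u_k+u_kh\nabla r=\frac{\Psi}{kr}\,\eta'\big(\frac{\log r}{k}\big)\nabla r$. By \eqref{identity} and \eqref{planar},
\[
0\le Q_\lambda(u_k)\le\frac{|\mathbb S^{N-1}|}{k^2}\int_0^{\infty}\eta'\Big(\frac{\log r}{k}\Big)^2\,\frac{{\rm d}r}{r}=\frac{|\mathbb S^{N-1}|}{k}\int_{\mathbb R}\eta'(t)^2\,{\rm d}t .
\]
If $V\gneqq V_\lambda$, Fatou's lemma now gives
\[
\liminf_{k\to\infty}\int_{\hn}(V-V_\lambda)\,u_k^2\dv\ \ge\ \int_{\hn}(V-V_\lambda)\,\Psi^2\dv\ >\ 0=\lim_{k\to\infty}Q_\lambda(u_k).
\]
Thus $u_k$ satisfies \eqref{fails} for all large $k$, which is $(ii)$.

\medskip

\noindent{\bf Step 3: the properties of $g$ and $V_\lambda$.} Euler's expansion $\coth r=\frac1r+\sum_{n\ge1}\frac{2r}{r^2+\pi^2n^2}$ reads
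\[
g(r)=\sum_{n\ge1}\frac{2}{r^2+\pi^2n^2}\,.
\]
Hence $g$ is positive and strictly decreasing, with $g(0^+)=\frac{2}{\pi^2}\sum_{n\geq1} n^{-2}=\frac13$. Also, $r\,g(r)=\coth r-\frac1r\to1$ as $r\to+\infty$. Finally,
\[
V_\lambda=a^2\left(\frac1{r^2}-\frac1{\sinh^2r}\right)+a\gamma\,g(r)+\frac{(b-a)^2}{\sinh^2r}>0 .
\]
This proves $(iii)$, and with it the theorem. \qed

\section{General Cartan-Hadamard manifolds: proof of Theorem \ref{thm-manifold}}\label{proof-manifolds}

The only additional ingredient is the Laplacian comparison theorem \cite{GW}: under \eqref{curv} one has $\Delta r\ge(N-1)\psi'/\psi$ on $M\setminus\{x_0\}$, with equality if $M=M_\psi$.

Keep $a$ and $b$ as above, and set $p:=\psi'/\psi$ and $h:=bp-\frac ar$. Since $G\geq0$, the function $\psi$ is convex, so that $r\le\psi\le r\psi'$. In particular $h\ge\frac{b-a}{r}=\frac{N-2}{2r}\ge0$. Using the comparison theorem and $p'=\frac{\psi''}{\psi}-p^2$, we find
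\begin{align*}
h'+h(\Delta r-h)&\ge b\,\frac{\psi''}{\psi}-bp^2+\frac a{r^2}+\Big(bp-\frac ar\Big)\Big((b-\gamma)p+\frac ar\Big)\\
&=\frac{a^2}{r^2}+b\,\frac{\psi''}{\psi}+a\gamma\,\frac{rp-1}{r^2}+b(b-2a)\,p^2\ =\ W .
\end{align*}
Formula \eqref{square} holds on $M$ with the same proof, and therefore
\begin{equation}\label{identity-M}
\int_M\left(|\nabla u|^2-Wu^2\right)\dv\ \ge\ \int_M|\nabla u+uh\nabla r|^2\dv\ \geq 0
\end{equation}
for all $u\in C_c^\infty(M\setminus\{x_0\})$.

If $M=M_\psi$, the first inequality in \eqref{identity-M} is an equality and ${\rm d}v=\psi^{N-1}\,{\rm d}r\,{\rm d}\sigma$. The function $\Psi:=r^a\psi^{-b}$ satisfies $\Psi'+h\Psi=0$ and $\Psi^2\psi^{N-1}=r\,(r/\psi)^\gamma\le r$. Step~2 of Section~\ref{proof} uses nothing else, so it applies verbatim and yields criticality. \qed

\end{document}
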